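# Complicial sets as a model of $(\infty,\omega)$-categories: a proof by the coherent nerve

Claude

*Autonomous unpublished manuscript*

### Abstract

Loubaton proved that, for $n\in\mathbb N\cup\{\omega\}$, the Ozornova–Rovelli adjunction between complete Segal $\Theta_n$-spaces and $n$-complicial sets is a Quillen equivalence. We give a shorter proof. We show directly that the homotopy coherent nerve identifies categories enriched in $n$-complicial sets with $(n+1)$-complicial sets. The combinatorics consists of explicit horn fillings in a prism, in a cube and in a complex of paths.

**Keywords.** Complicial sets, $(\infty,n)$-categories, homotopy coherent nerve, necklaces.

## Introduction

Complete Segal $\Theta_n$-spaces describe an $(\infty,n)$-category by its globular cells and their compositions. Verity's complicial sets describe it by a single simplicial set, in which the invertible simplices are singled out. The two descriptions were long expected to agree. Gagna, Harpaz and Lanari [GHL22] settled the case $n=2$. Ozornova and Rovelli [OR23] constructed a Quillen adjunction in every finite dimension, and Loubaton proved the following result [Lou23, theorems 3.4.3.2 and 3.4.3.14].

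**Theorem 5.1.** *For every $n\in\mathbb N\cup\{\omega\}$, the Ozornova–Rovelli adjunction between complete Segal $\Theta_n$-spaces and $n$-complicial sets is a Quillen equivalence.*

Throughout, complicial sets are saturated. The non-saturated variant, which is also treated in [Lou22], is not considered here.

The argument of [Lou23] and [Lou22] is, to our knowledge, the only one available. It establishes formulas relating the suspension to the Gray cylinder and cones, builds a Gray cylinder and cone on enriched Segal precategories, and verifies the complicial relations for the iterated cone. It then recognizes the identity among endofunctors of complicial sets, by Steiner theory and the strictification of orientals [GOR23, Mae23].

We use none of these steps. Our inputs are the model structures, the theorem of Ozornova and Rovelli which provides the adjunction, and standard results on necklaces and enriched categories. They are stated in section 1.

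### Overview

**Section 2.** By sliding a simplex along a row of prisms, we turn it into a simplex of a hom-object. This shows that weak equivalences and saturation can be tested on hom-objects.

**Section 3.** A $k$-simplex of a hom of the simplicial category $\mathfrak CX$ determines finitely many $(k+1)$-simplices of $X$, its *branches*. We declare it thin when all its branches are thin. The resulting nerve $\mathfrak ND$ is a complicial set with the same hom-objects as $D$, up to weak equivalence.

**Section 4.** We construct an anodyne extension of $X$ that contains a composite for every simplex of $\mathfrak CX(x,y)$. It gives a map $\rho:\mathfrak CX(x,y)\to\hom_X(x,y)$ in the homotopy category. Two explicit formulas show that $\rho$ is invertible on each side, and we obtain:

**Theorem 4.1.** *The coherent nerve induces an equivalence between the homotopy theories of categories enriched in $n$-complicial sets and of $(n+1)$-complicial sets.*

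**Section 5.** Theorem 5.1 follows by induction on $n$ and passage to the limit.

### Relation to earlier work

The complicial version of the Cordier–Porter nerve is due to Verity [Ver07]. With different conventions on the cubes, he proved that it is weakly complicial, and he proposed a coherence theorem of the above kind as a goal. For $n=0$ and $n=1$, theorem 4.1 corresponds to theorems of Lurie [Lur09a, Lur09b], from whom we also take the functor $Q$. The use of necklaces to compare hom-objects comes from Dugger and Spivak [DS11a, DS11b].

Theorem 2.1 is due to Loubaton [Lou23, §2.4.2], and we give a new proof of it. The plan of section 5, an induction by enrichment that keeps track of globes, is also his. Lemma 5.2 is due to Barwick and Schommer-Pries [BSP21, proposition 15.10], and lemma 5.3 is proved in [ORW26]; we include short proofs. Lemma 1.8 is the familiar pairing method, as in [Mos20]. Lemma 3.3 is close to the study of triangulated cubes in [DKM23], and the construction of section 4 is modelled on Adams's acyclic cobar construction.

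## 1. Preliminaries

### Complicial sets

**1.1.** A *stratified simplicial set* is a simplicial set with a set of *thin* simplices of positive dimension, containing the degenerate ones. An inclusion is *regular* if it reflects thinness. We write $[m]$ for the $m$-simplex with its minimal stratification, $[m]_t$ when the top simplex is also thin, and $[m]^\sharp$ for the maximal stratification. In $[3]^{eq}$, the non-degenerate thin simplices are $02$, $13$ and those of dimension at least $2$. A simplex $a\star b$ of a join is thin when $a$ or $b$ is.

An $m$-simplex is *$k$-admissible*, or *admissible at its $k$th vertex*, if all its faces containing the vertices $\{k-1,k,k+1\}\cap[m]$ are thin. Let $[m]^k$ be the universal one. A stratified simplicial set is *weakly complicial* if:

- it admits extensions along the regular horn inclusions $\Lambda^k[m]\to[m]^k$;
- it satisfies the *thinness rule*: if $z$ is $k$-admissible of dimension at least $2$, and those of $d_{k-1}z$, $d_{k+1}z$ that exist are thin, then $d_kz$ is thin.

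A map is *anodyne* if it is a transfinite composite of pushouts of the inclusions expressing these two conditions.

We say that $X$ is *$l$-saturated* if it admits extensions along $[3]^{eq}\star[l']\to[3]^\sharp\star[l']$ for $-1\le l'\le l$. A *complicial set* is a weakly complicial set that is $l$-saturated for all $l$. Taking joins on the left, or on both sides, gives the same notion ([RV22, §D.7], [ORV23, §1.1]). It is *$n$-complicial* if all its simplices of dimension greater than $n$ are thin. We put $\omega+1=\omega$.

**Theorem 1.2** (Verity, Ozornova–Rovelli [Ver08b, OR20]; see also [ORV23, §1.1]). *For $n\le\omega$, stratified simplicial sets carry a combinatorial cartesian model structure $\mathrm{tPsh}(\Delta)^n$. Its cofibrations are the monomorphisms and its fibrant objects are the $n$-complicial sets. Anodyne maps are acyclic, and horn inclusions detect fibrations between fibrant objects. It is simplicial, with $\mathrm{Map}(K,X)_m=\mathrm{Hom}(K\times[m]^\sharp,X)$.*

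We denote its $(\infty,1)$-category by $\mathcal C_n$. Weak equivalences between fibrant objects are the homotopy equivalences for the interval $[1]_t$. A weak equivalence for $\omega$ is one for every $n$.

**1.3.** The *suspension* $\Sigma K$ is obtained from $K\star[0]$ by collapsing $K$ to a vertex $0$; the cone point is called $1$. This is a left Quillen functor from $\mathrm{tPsh}(\Delta)^n$ to bipointed objects of $\mathrm{tPsh}(\Delta)^{n+1}$ [OR23, §3]. Its right adjoint is written $\hom_X(x,y)$.

### $\Theta_n$-spaces and enriched categories

**1.4.** Let $\Theta_n$ be the category of globular sums of dimension at most $n$, and let $\mathbf D_k$ be the $k$-globe. We give the category $\mathrm{Psh}_\Delta(\Theta_n)$ of simplicial presheaves the projective model structure, localized at Rezk's Segal and completeness maps [Rez10]. Its $(\infty,1)$-category is $(\infty,n)\text{-cat}$.

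Let $\mathrm N$ be the Street nerve of strict $\omega$-categories, in which a simplex is thin when its top cell is an identity. The *Ozornova–Rovelli adjunction* is
$$L_n:\mathrm{Psh}_\Delta(\Theta_n)\rightleftarrows \mathrm{tPsh}(\Delta)^n:R_n,\qquad (R_nX)(a)=\mathrm{Map}(\mathrm Na,X).$$

**Theorem 1.5** (Ozornova–Rovelli [OR23, theorems 4.16 and 3.22]). *For finite $n$, this is a Quillen adjunction. The natural bipointed maps $\Sigma\mathrm N\mathbf D_k\to\mathrm N\mathbf D_{k+1}$ are weak equivalences.*

Let $\mathcal V$ be a combinatorial cartesian model category whose objects are all cofibrant. A $\mathcal V$-category $D$ has a homotopy category $hD$, whose morphisms are the maps $1\to D(x,y)$ in $\mathrm{ho}(\mathcal V)$. A functor is a *weak equivalence* if it is one on all hom-objects and is essentially surjective on homotopy categories. We write $[K,1]$ for the $\mathcal V$-category freely generated by two objects $0,1$ and a hom-object $K$ from $0$ to $1$.

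**Theorem 1.6.**

1. (Muro [Mur15]) *These are the weak equivalences of a combinatorial model structure on $\mathcal V$-categories. The functor $[-,1]$, with values in bipointed objects, is left Quillen.*
2. (Haugseng [Hau15, theorem 1.1]) *This model structure presents the $\infty$-categories enriched in the $(\infty,1)$-category of $\mathcal V$.*
3. (Bergner–Rezk [BR13, BR20]) *For finite $n$, categories enriched in Rezk's cartesian model category of $\Theta_n$-spaces present $(\infty,n+1)\text{-cat}$.*

*The identifications in (2) and (3) respect objects and hom-objects, and hence the left adjoint $[-,1]$.*

By (1), there is a functorial weak equivalence $D\to D^f$ whose target is *locally fibrant*, that is, has fibrant hom-objects.

### Necklaces and chains

**1.7.** Let $\mathfrak C$ be the colimit preserving functor from simplicial sets to simplicial categories for which $\mathfrak C[m](a,b)$ is the nerve of the poset of subsets of $[a,b]$ containing $a$ and $b$. The order is inclusion and composition is union.

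A *necklace* $T$ is a string of simplices, its *beads*, each glued by its last vertex to the first vertex of the next. We number its vertices $0,\dots,m$, and we allow $m=0$. Its *joints* are $0$, $m$ and the ends of the beads. A *path* in $T$ is a set of vertices containing $0$, in which consecutive elements lie in a common bead.

By [DS11a, §4], a $k$-simplex of $\mathfrak CX(x,y)$ is represented by a necklace $T\to X$ from $x$ to $y$, with paths $S_0\subseteq\dots\subseteq S_k$ ending at $m$. Representatives are identified along maps of necklaces over $X$ that preserve the ends. There is a unique *normal* representative, in which the beads are non-degenerate in $X$, $S_0$ is the set of joints and $S_k$ is the set of vertices.

In the nerve of a poset, we identify non-degenerate simplices with chains.

**Lemma 1.8.** *Let $B$ be a stratified subcomplex of the nerve of a finite poset, and let $A\subseteq B$ be regular. Suppose that each chain $z$ outside $A$ has a label in a totally ordered set, and a vertex $w$, its pivot, depending only on the label. Assume that:*

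1. *each face of $z$ lies in $A$ or has label at most that of $z$;*
2. *$z\cup w$ and $z\setminus w$ are chains of $B$ outside $A$, with the same label as $z$;*
3. *$z\cup w$ is admissible at $w$, and if $z\setminus w$ is thin, so are the faces of $z\cup w$ opposite the neighbours of $w$.*

*Then $A\to B$ is anodyne.*

*Proof.* Attach the pairs $(z\cup w,z\setminus w)$ by increasing label, then by increasing dimension. When a pair is reached, the proper faces of $z\cup w$ containing $w$ are present, and they form an admissible horn. Fill it. If $z\setminus w$ is thin in $B$, apply the thinness rule. ∎

## 2. Criteria on hom-objects

This section proves the two following results. A map of complicial sets is *essentially surjective* if each vertex of the target is joined by a thin edge to a vertex of the image. It is *fully faithful* if it induces weak equivalences on all hom-objects.

**Theorem 2.1.** *A map of complicial sets is a weak equivalence if and only if it is fully faithful and essentially surjective.*

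**Proposition 2.2.** *Let $X$ be weakly complicial and $l\ge-1$. If $X$ and all the $\hom_X(x,y)$ are $l$-saturated, then $X$ is $(l+1)$-saturated.*

**Construction 2.3.** Fix $m\ge0$. Let $C$ be the product of $[m]$ with the spine $0\to1\to\dots\to m$. Define
$$P:=(C\star\{\infty\})\amalg_C[m],$$
where $C\to[m]$ sends $(a,r)$ to $\min(a,r)$. We call this copy of $[m]$ the *base*.

For a face $\sigma=(a_0<\dots<a_k)$ of $[m]$, put $\sigma_r:=(\sigma\times\{r\})\star\infty$. For $0\le r<m$, put
$$\begin{aligned}
\alpha_j&:=\big((a_0,r),\dots,(a_j,r),(a_j,r+1),\dots,(a_k,r+1),\infty\big)&&(0\le j\le k),\\
\gamma_j&:=\big((a_0,r),\dots,(a_{j-1},r),(a_j,r+1),\dots,(a_k,r+1),\infty\big)&&(0\le j\le k+1).
\end{aligned}$$
These are all the non-degenerate simplices outside the base and $\infty$. We have
$$\gamma_0=\sigma_{r+1},\qquad\gamma_{k+1}=\sigma_r,\qquad d_j\alpha_j=\gamma_j,\qquad d_{j+1}\alpha_j=\gamma_{j+1}.$$
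The last face of $\alpha_j$ lies in the base. Its remaining faces of codimension one are simplices $\alpha$ for smaller $\sigma$. We stratify $P$ by making all the simplices $\alpha$ thin.

The base and the $\sigma_m$ span a copy of $[m+1]$, and the $\sigma_0$ span a copy of $\Sigma[m]$. Let $\partial P$ consist of the base, $\infty$, and the simplices associated with the proper faces $\sigma$. It meets these two copies in $\partial[m+1]$ and $\Sigma\partial[m]$.

**Lemma 2.4.** *Each $\alpha_j$ is $(j+1)$-admissible. It is also $j$-admissible unless $a_{j-1}<r<a_j$. In that case, the only obstructions are faces of the base containing $a_{j-1},r,r+1$. For $j=0$, omit $a_{j-1}$ from these conditions.*

*Proof.* A face containing $(a_j,r)$, $(a_j,r+1)$ and $\infty$ is an $\alpha$, so only faces in the base matter. For the first claim, this settles $j=k$. For $j<k$, two of $\min(a_j,r)$, $\min(a_j,r+1)$, $\min(a_{j+1},r+1)$ coincide, so the relevant faces are degenerate. For the other claims, $\min(a_{j-1},r)$, $\min(a_j,r)$, $\min(a_j,r+1)$ are distinct exactly when $a_{j-1}<r<a_j$. ∎

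**Lemma 2.5.** *The following inclusions are anodyne:*
$$\partial[m+1]\to\partial P,\qquad\partial P\cup[m+1]\to P,\qquad\partial P\cup\Sigma[m]\to P.$$

*Proof.* For the first two, attach $\alpha_j$ along its $(j+1)$th horn, by increasing $\dim\sigma$, then decreasing $r$, then increasing $j$. For the third, only $\sigma=[m]$ occurs, so $\alpha_j$ is $j$-admissible. Attach it along its $j$th horn, by increasing $r$, then decreasing $j$. ∎

**Lemma 2.6.** *Let $f:P\to X$ be a map with $X$ weakly complicial, and suppose $k\ge1$.*

1. *If $f(\sigma_m)$ is thin, and $f(a_0,\dots,a_{k-1},r,r+1)$ is thin whenever $a_{k-1}<r<a_k$, then $f(\sigma_0)$ is thin.*
2. *If $f(\sigma_0)$ is thin, and $f(\alpha_j)$ is $j$-admissible for all $j$ and $r$, then $f(\sigma_m)$ is thin.*

*In particular, for $\sigma=[m]$, the simplex $f(\sigma_0)$ is thin if and only if $f(\sigma_m)$ is.*

*Proof.* For (1), apply the thinness rule at the vertex $j+1$ of $\alpha_j$ to pass from $\gamma_j$ to $\gamma_{j+1}$. This requires $f(d_{j+2}\alpha_j)$ to be thin. For $j<k$, that face is an $\alpha$. For $j=k$, it is degenerate or is one of the simplices in the hypothesis. For (2), apply the rule at the vertex $j$; the face $d_{j-1}\alpha_j$, when it exists, is an $\alpha$. ∎

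*Proof of theorem 2.1.* The conditions are necessary by 1.3. Conversely, let $p:X\to Y$ satisfy them. The two projections $X^{[1]_t}\to X$ induce trivial fibrations on hom-objects, and likewise for $Y$. Full faithfulness at a pair of vertices is therefore unchanged when the vertices move along thin edges. After factoring $p$, we may thus assume that it is a fibration. It is then surjective on vertices and a trivial fibration on hom-objects.

Consider a lifting problem against $\partial[m+1]\to[m+1]$. By lemma 2.5, we can extend the map into $X$ to $\partial P$, and then the map into $Y$ to $P$. The hypothesis on hom-objects gives a lift on $\partial P\cup\Sigma[m]$. By lemma 2.5 again, it extends to a lift on $P$, which we restrict to $[m+1]$.

Next, let $z$ be an $(m+1)$-simplex of $X$, with $m\ge1$ and $pz$ thin. Extend $z$ to $f:P\to X$, and take $\sigma=[m]$. By lemma 2.6, $pf(\sigma_0)$ is thin. Trivial fibrations reflect thinness, so $f(\sigma_0)$ is thin, and hence so is $z$.

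Finally, let $z$ be an edge with $pz$ thin. The edges $02,12,13$ form a spanning tree of $[3]$. Send it to $X$, with $12$ going to $z$ and the other two edges degenerate. The simplices of $Y$ with all positive-dimensional faces thin form a Kan complex, so the induced map to $Y$ extends to $[3]^\sharp$. The two previous paragraphs lift this extension, relative to the tree, to a map $[3]^{eq}\to X$. By saturation, $z$ is thin. Thus $p$ is a trivial fibration. ∎

*Proof of proposition 2.2.* Write $[m]=[3]\star[l]$, and consider a map $[3]^{eq}\star[l]\star\{\infty\}\to X$. Extend its underlying simplex to $f:P\to X$. By $l$-saturation, the faces of the base with at least two vertices in $[3]$ have thin image. For the same reason, it only remains to show that $f(\sigma_m)$ is thin when $\sigma=e\star[l]$, with $e$ an edge of $[3]$.

Let $\sigma$ be a thin face of $[3]^{eq}\star[l]$. Then $a_0,a_1\in[3]$, so each simplex in the hypothesis of lemma 2.6(1) has two vertices in $[3]$. Hence $\sigma\mapsto f(\sigma_0)$ is a stratified map from $[3]^{eq}\star[l]$ to a hom-object of $X$. It extends to $[3]^\sharp\star[l]$.

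Now let $\sigma=e\star[l]$, so that $f(\sigma_0)$ is thin. If $a_{j-1}<r<a_j$, then $r\in[3]$, and if $j=0$ then also $r+1\in[3]$. The obstructions of lemma 2.4 therefore have two vertices in $[3]$, and lemma 2.6(2) applies. ∎

## 3. The coherent nerve

We fix $n\le\omega$ and a locally fibrant $\mathrm{tPsh}(\Delta)^n$-category $D$. We define its nerve and prove:

**Theorem 3.1.** *The nerve $\mathfrak ND$ is an $(n+1)$-complicial set. There are natural weak equivalences $\kappa:D(x,y)\to\hom_{\mathfrak ND}(x,y)$.*

### Branches

**3.2.** For a set $S$ of integers and $v>\min S$, let $v_S$ be the largest element of $S$ strictly below $v$. Let $z=(S_0\subseteq\dots\subseteq S_k)$ be a simplex of $\mathfrak C[m](a,b)$. Its *branch* at $v\in S_k\setminus\{a\}$ is the $(k+1)$-simplex
$$(v_{S_0},\dots,v_{S_k},v)$$
of $[m]$. We write $\beta(z)$ for the formal sum of the non-degenerate branches. For example,
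$$\beta(03\subset0123)=012+023,\qquad\beta(03\subset013\subset0123)=0123,\qquad\beta(03\subset023\subset0123)=0.$$

The function $\beta$ takes composites to sums. It is also natural for monotone maps $\varphi$, if degenerate simplices count as zero. Indeed, $\varphi$ sends the branch at $v$ to a degenerate simplex if $\varphi(v_{S_k})=\varphi(v)$, and to the branch of $\varphi z$ at $\varphi v$ otherwise. Each branch of $\varphi z$ arises once in this way. So $\beta$ is defined on $\mathfrak CX$ for any simplicial set $X$.

When $X$ is stratified, we declare a positive-dimensional simplex $z$ of $\mathfrak CX(x,y)$ *thin* if all terms of $\beta(z)$ are thin in $X$. A composite is thin exactly when its factors are. Thus $\mathfrak CX$ is enriched in stratified simplicial sets.

In $\mathfrak C[m](0,m)$, put $E_t:=[0,t]\cup\{m\}$. The *top chain* $(E_0\subset\dots\subset E_{m-1})$ has $[m]$ as its only non-degenerate branch.

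An $m$-simplex of $\mathfrak ND$ is an enriched functor $\mathfrak C[m]\to D$. For $m\ge2$, it is thin if the top chain has thin image. An edge is thin if it is invertible in $hD$.

A chain has a *descent* at $W$ if it has consecutive members $V\subset W\subset U$ such that every element of $U\setminus W$ is smaller than every element of $W\setminus V$.

**Lemma 3.3.** *If $z$ has a descent at $W$, then $\beta(z)=0$ and $\beta(z\setminus W)=\beta(z\setminus V)+\beta(z\setminus U)$. Consequently, for any stratification of $[m]$, the chain $z$ is admissible at $W$, and $z\setminus W$ is thin if and only if $z\setminus V$ and $z\setminus U$ are.*

*Proof.* Suppose $v_V=v_W$. Then $z\setminus W$ and $z\setminus V$ have the same branch at $v$, and that of $z\setminus U$ is degenerate or absent.

Otherwise $v_W\in W\setminus V$, and the descent forces $v_U=v_W$ and $v\notin U\setminus W$. Then $z\setminus W$ and $z\setminus U$ have the same branch at $v$, and that of $z\setminus V$ is degenerate.

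In both cases the branch of $z$ is degenerate. This also applies to every face containing $V,W,U$, which gives admissibility. ∎

**3.4.** We now choose pivots in $\mathfrak C[m](0,m)$, for $m\ge2$. Let $I$ be empty, or be $\{i\}$ with $0<i<m$. Write $\bar S:=S\setminus I$. A chain $z$ is *full* if $\bar E_0$ and $\bar E_{m-1}$ occur among the $\bar S$ for $S\in z$. It is *principal* if all the $\bar E_t$ occur.

For a full, non-principal chain $z$, define:

- $t$, the least index such that $\bar E_t$ does not occur; note that $t>0$ and $t\notin I$;
- $U$, the first member containing $t$; then $\bar U\supsetneq\bar E_t$;
- $V$, the last member with $\bar V\subsetneq\bar U\setminus\{t\}$; it exists, and $\bar V\supseteq\bar E_{t-1}$;
- the pivot $W:=V\cup\{u\in U:u>t\}$.

The label of $z$ is $(t,U,V)$. We order labels lexicographically, using a total order refining reverse inclusion for $U$, and one refining inclusion for $V$.

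**Lemma 3.5.** *A full face of $z$ has label at most that of $z$, and strictly smaller if it omits $U$ or $V$. The chains $z\cup W$ and $z\setminus W$ are full and non-principal, with the same label and first member as $z$. The chain $z\cup W$ has a descent at $W$.*

*Proof.* Passing to a face can only decrease $t$. With $t$ fixed it can only enlarge $U$, and with both fixed it can only shrink $V$.

We have $V\subset W\subset U$ and $\bar W=\bar U\setminus\{t\}$. Any member $S$ strictly between $V$ and $U$ has $\bar S=\bar W$, so it is comparable with $W$. As $\bar W$ is none of the $\bar E_s$, adding or removing $W$ changes neither fullness nor $t$, $U$, $V$.

Finally, the elements of $W\setminus V$ are greater than $t$, and those of $U\setminus W$ are at most $t$. ∎

**Lemma 3.6.** *Stratified maps $X\to\mathfrak ND$ correspond naturally to enriched functors $\mathfrak CX\to D$ that send thin edges of $X$ to isomorphisms of $hD$.*

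*Proof.* Such a functor gives a stratified map by definition. Conversely, a stratified map gives a simplicial functor $f:\mathfrak CX\to D$, and we must show that $f$ preserves thinness. We may assume that $X$ is $[m]$ with some stratification, and we argue by induction on $m$. Only thin chains $z$ of $\mathfrak C[m](0,m)$, with $m\ge2$, need attention. We use 3.4 with $I=\emptyset$.

A chain that is not full is a composite of chains from proper faces. The only principal chain is the top one, for which the claim holds by definition. For the remaining chains we use induction on the label.

The functor $f$ is enriched for the minimal stratification of $[m]$, so $f(z\cup W)$ is admissible at $W$ by lemma 3.3. If $W\in z$, we are done. Otherwise the neighbours of $W$ are $V$ and $U$. The faces opposite them are thin by lemma 3.3, and each is not full or has a smaller label. Their images are therefore thin, and so is $f(z)$ by the thinness rule. ∎

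### Horns

In the next two proofs, $x_0,\dots,x_m$ are the objects of $D$ at the vertices of the given horn or simplex.

**Lemma 3.7.** *For $0<i<m$, the nerve $\mathfrak ND$ admits extensions along $\Lambda^i[m]\to[m]^i$. It satisfies the corresponding thinness rule if $m\ge3$.*

*Proof.* The categories $\mathfrak C\Lambda^i[m]$ and $\mathfrak C([m]^i)$ differ only in their hom-objects $A\subset B$ from $0$ to $m$. By lemma 3.6, it suffices for the first claim to show that $A\to B$ is anodyne. We apply lemma 1.8, with $I=\{i\}$.

The chains outside $A$ are the full chains whose first member omits $i$. Lemmas 3.3 and 3.5 deal with the non-principal ones. For a principal one, let $V$ be the last member omitting $i$, and take the pivot $W:=V\cup\{i\}$. Label it by $V$. These labels are ordered by inclusion and placed above all the others. Conditions (1) and (2) of lemma 1.8 are immediate.

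For condition (3), let $U$ be the member following $W$, if there is one. If $i-1\notin V$, there is a descent at $W$.

Suppose that $i-1\in V$, and consider a face containing $W$ and its neighbours. A non-degenerate branch of this face at $v$ has $v_W=i$, so $v_V=i-1$. Its next entry is $i+1$:

- if $W$ is last, then $W=[m]$ and $v=i+1$;
- otherwise $U\setminus W=\{u\}$, where $u>i$ and $[0,u-1]\subseteq W$; then $v_U=u$, which forces $v_W=u-1$.

So the branch is thin in $[m]^i$, and $z\cup W$ is admissible at $W$. Moreover $z\setminus W$ is not thin, because its branch at $m$ is the $i$th face of $[m]$. This proves (3).

For the thinness rule, make every face of codimension one thin, except the $i$th. Let $z_0,\dots,z_{m-2}$ be the principal chains outside $A$ that contain their pivot, ordered by label. Write $V_j,W_j,U_j$ for the members of $z_j$ named above. Then $z_j\setminus V_j=z_{j-1}\setminus W_{j-1}$.

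The chain $z_0\setminus V_0$ is thin, since none of its branches contains both $0$ and $m$. Each $z_j\setminus U_j$ is thin, since its non-degenerate branches contain $i$. The thinness rule in $D(x_0,x_m)$ now shows successively that every $z_j\setminus W_j$ has thin image. The last of these is the top chain of the $i$th face. ∎

**Lemma 3.8.** *The conclusions of lemma 3.7 also hold for $m\ge2$ and $i\in\{0,m\}$.*

*Proof.* Take $i=0$. Put $\square:=\mathfrak C[m-1](0,m-1)$ and $\partial\square:=\mathfrak C(\partial[m-1])(0,m-1)$. The stratification of $[m]^0$ is pulled back along the degeneracy $[m]\to[m-1]$ that identifies $0$ and $1$. By naturality of $\beta$,
$$\mathfrak C([m]^0)(1,m)=\square,\qquad\mathfrak C([m]^0)(0,m)=\square\times[1]_t.$$
The last coordinate records whether a subset contains $1$, and precomposition with the edge $01$ is the inclusion of $\square\times\{1\}$. For the horn, these two hom-objects are $\partial\square$ and $\partial\square\times[1]_t\cup\square\times\{0\}$. The other hom-objects are unchanged.

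The edge $x_0\to x_1$ is invertible in $hD$, so precomposition $D(x_1,x_m)\to D(x_0,x_m)$ is a homotopy equivalence. Evaluation at $0$ on its mapping path object is therefore a trivial fibration
$$D(x_0,x_m)^{[1]_t}\times_{D(x_0,x_m)}D(x_1,x_m)\longrightarrow D(x_0,x_m).$$
Filling the horn amounts to lifting this map against $\partial\square\to\square$.

The map also reflects thinness. Applied to the top chain of $\square$, this shows that $d_0$ of a $0$-admissible simplex is thin whenever $d_1$ is. For $i=m$, identify $m-1$ with $m$ and use postcomposition. ∎

### Hom-objects

**3.9.** We have $\mathfrak C\Sigma K=[QK,1]$, where $QK:=\mathfrak C(\Sigma K)(0,1)$.

A necklace in $\Sigma K$ from $0$ to $1$ has exactly one bead that passes from $0$ to $1$. Vertices $a_0\le\dots\le a_k$ of this bead lying over $0$ span a simplex $\langle a_0,\dots,a_k\rangle$ of $K$. Write $\lambda S$ for the last vertex over $0$ of a path $S$, and define
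$$q:QK\to K,\qquad q(S_0\subseteq\dots\subseteq S_k):=\langle\lambda S_0,\dots,\lambda S_k\rangle.$$
The branch of $S_\bullet$ at the first vertex of $S_k$ over $1$ is $q(S_\bullet)\star1$. All its other branches are degenerate in $\Sigma K$. The stratification of $QK$ is thus pulled back along $q$.

**Lemma 3.10.** *The functor $Q$ preserves monomorphisms and coproducts, and $q$ is a natural weak equivalence.*

*Proof.* In normal form, a simplex of $QK$ is a non-degenerate simplex $[d]\to K$, with a weakly increasing sequence of subsets from $\{0\}$ to $[d]$. Hence $Q$ preserves monomorphisms and coproducts. It also preserves the pushouts and the union in the skeletal filtration of $K$, provided each attached simplex and its boundary carry the stratification pulled back from $K$. By the gluing lemma and induction on dimension, we may assume that $K$ is $[m]$ with some stratification.

Then $QK$ is a quotient of the nerve of the poset of non-empty subsets of $[m]$. Two sequences are identified when they have the same $a=\max S_0$ and agree on $[a,m]$. The map $q$ is induced by $\max$, and it has the section $s:a\mapsto[0,a]$.

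The homotopy $S\subseteq[0,\max S]$ from the identity to $sq$ respects the identifications and lies over $K$. As the stratification is pulled back from $K$, it is a stratified homotopy $QK\times[1]_t\to QK$. ∎

*Proof of theorem 3.1.* The thin edges of $\Sigma K$ are degenerate, so lemma 3.6 gives
$$\mathrm{Hom}(K,\hom_{\mathfrak ND}(x,y))\cong\mathrm{Hom}(QK,D(x,y)).$$
Let $\kappa$ be induced by precomposition with $q$. By lemma 3.10, $Q$ preserves acyclic cofibrations and cylinders. So $\hom_{\mathfrak ND}(x,y)$ is fibrant, and the bijection descends to homotopy classes. As $q$ is a weak equivalence, so is $\kappa$.

Horns of dimension $1$ have degenerate fillers. A thin triangle of $\mathfrak ND$ commutes in $hD$. The thinness rule in dimension $2$ and $(-1)$-saturation therefore follow from the two-out-of-three and two-out-of-six properties of isomorphisms. With lemmas 3.7 and 3.8, this shows that $\mathfrak ND$ is weakly complicial. It is then complicial by proposition 2.2. Finally, a simplex of dimension greater than $n+1$ is thin, because its top chain has dimension greater than $n$. ∎

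## 4. Rigidification of complicial sets

This section is devoted to the following coherence theorem.

**Theorem 4.1.** *For $n\le\omega$, the nerve $\mathfrak N$ induces an equivalence from the $(\infty,1)$-category of $\mathrm{tPsh}(\Delta)^n$-categories to $\mathcal C_{n+1}$. For fibrant $K$, the map $\Sigma K\to\mathfrak N[K,1]$ adjoint to $\kappa$ is a weak equivalence.*

### Adjoining composites

**Construction 4.2.** For a necklace $T$, let $B(T)$ be the simplicial set of non-empty lists
$$(S_0\subseteq\dots\subseteq S_k;\ y_0\le\dots\le y_l),\qquad k,l\ge-1,$$
of paths $S_j$ and vertices $y_j$, such that $(\max S_0,\dots,\max S_k,y_0,\dots,y_l)$ is a simplex of $T$. Simplicial operators delete and repeat entries. Thus $B(T)$ is a subcomplex of the nerve of the poset of paths and vertices, in which $S<y$ when $\max S\le y$.

Let $X$ be a stratified simplicial set with a vertex $x$. We form $MX$ from $X$ and one copy of $B(T)$ for each $f:T\to X$ with $f(0)=x$, by identifying:

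- a list with its image under any map of necklaces over $X$ that preserves $0$;
- a list having $k=-1$ with the simplex $f(y_\bullet)$;
- a list having $l=-1$, or for which $T$ is a point, with the constant simplex at $x$.

A list with $k,l\ge0$ *fills* $T$ if $S_k\cup y_\bullet$ is the set of vertices and $S_0\cup\{y_l\}$ is the set of joints. Any list with $k,l\ge0$ has a *normal form*. To obtain it, restrict to the necklace with these vertices and joints, then replace each bead by the non-degenerate simplex of $X$ of which it is a degeneracy.

A map of necklaces sends each bead of the restricted necklace onto a bead or a joint of the other restricted necklace. By the Eilenberg–Zilber lemma, it does not change the normal form. So $X\subseteq MX$, and the simplices outside $X$ are exactly the filling lists on necklaces that have at least one bead and only non-degenerate beads.

We keep the stratification of $X$. A simplex $(S_\bullet;y_\bullet)$ outside $X$ is thin in the following cases:

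- $l\ge1$, and $f(\max S_\bullet,y_\bullet)$ is thin in $X$;
- $l=0$ and $k\ge1$, and $S_\bullet\cup\{y_0\}$ is thin in $\mathfrak CX(x,fy_0)$.

These conditions do not depend on the representative, and no new edge is thin. The construction is functorial in $(X,x)$. Appending the last vertex of the necklace defines a natural stratified map
$$\theta:\mathfrak CX(x,y)\to\hom_{MX}(x,y),\qquad S_\bullet\mapsto(S_\bullet;m).$$

**Lemma 4.3.** *The inclusion $X\to MX$ is anodyne.*

*Proof.* Consider the necklaces occurring in normal forms outside $X$. Order them by increasing number of vertices, then by decreasing number of joints. For such a $T$, the lists that do not fill $T$ form a subcomplex $A\subset B(T)$, and they map to $X$ or to earlier necklaces. So $X\to MX$ is a transfinite composite of pushouts of the inclusions $A\to B(T)$, stratified by pullback from $MX$.

We apply lemma 1.8. Let $m>0$ be the last vertex of $T$. A filling chain has $y_l=m$, and it is of one of two types.

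(a) If $m\notin S_k$, its label and pivot are the vertex $w=\max S_k$.

(b) If $m\in S_k$, then $y_\bullet=(m)$. Its label is the first path $U$ containing $m$, and its pivot is the path $W=U\setminus\{m\}$.

Labels of type (a) come first, in their usual order. Those of type (b) follow, in an order refining reverse inclusion. Passing to a face can only decrease $\max S_k$ or enlarge $U$, which gives (1). Adding or removing the pivot changes neither $S_k\cup y_\bullet$ nor $S_0\cup\{m\}$, and in type (b) the vertex $\max W$ lies in the last bead. This gives (2). It remains to check (3).

*Type (a).* The chain containing the pivot is $(S_\bullet;w,y_1,\dots,y_l)$, with $l\ge1$. A face containing $S_k,w,y_1$ is thin, since $\max S_k=w$. Suppose that $(S_\bullet;y_1,\dots,y_l)$ is thin.

If $l\ge2$, the face opposite $S_k$ is tested on the same simplex of $X$, and the face opposite $y_1$ is tested on a degenerate one.

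If $l=1$, then $k\ge1$. The branches of $S_\bullet\cup\{y_1\}$ are those of $S_\bullet\cup\{w\}$ together with $(\max S_\bullet,y_1)$. The former test the face opposite $y_1$, and the latter tests the face opposite $S_k$. So both faces are thin.

*Type (b).* A face containing $W$ and $U$ either omits the vertex $m$ and is constant, or is tested on a degenerate simplex, since $W\cup\{m\}=U$. This gives admissibility, and also the thinness of the face opposite the predecessor of $W$, when there is one. The faces opposite $W$ and $U$ are tested on the same simplex of $\mathfrak CX$. ∎

**Lemma 4.4.** *Take $X=\Sigma K$ and $x=0$. There is a retraction $M\Sigma K\to\Sigma K$ that carries $\theta$ to the composite $QK\xrightarrow{q}K\to\hom_{\Sigma K}(0,1)$.*

*Proof.* Let $p$ be the number of entries $y_j$ of a list that lie over $1$. If $p=0$, send the list to the constant simplex at $0$. Otherwise send it to
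$$\langle\lambda S_0,\dots,\lambda S_k,y_0,\dots,y_{l-p}\rangle\star(1,\dots,1),$$
with $p$ copies of $1$. This respects simplicial operators and the identifications of 4.2, and it fixes $\Sigma K$.

For thinness, only $p=1$ matters, as the other images are degenerate. If $l\ge1$, the image is $f(\max S_\bullet,y_\bullet)$. If $l=0$, it is $q(S_\bullet\cup\{y_0\})\star1$. In both cases thin simplices have thin image, and the last formula gives the claim about $\theta$. ∎

**Lemma 4.5.** *Let $D$ be locally fibrant, and let $g:X\to\mathfrak ND$ correspond to $\hat g:\mathfrak CX\to D$. Then $g$ extends to a map $MX\to\mathfrak ND$ that carries $\theta$ to $\kappa\hat g$.*

*Proof.* We construct a retraction $r:\mathfrak CMX\to\mathfrak CX$. Let $(S_\bullet;y_\bullet)$ be a list of dimension $d=k+l+1$, and write $y(v):=y_{v-k-1}$ for $k<v\le d$. Define $\mathfrak C[d]\to\mathfrak CT$ as follows. The objects $0,\dots,k$, and all morphisms between them, go to $0$ and its identity. An object $v>k$ goes to $y(v)$. A subset $A$ with $\max A>k$ goes to
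$$\bigcup_{a\in A,\ a\le k}S_a\ \cup\ \{y(v):v\in A,\ v>k\}.$$
This is monotone in $A$, and it preserves composition because the $S_a$ increase. It respects simplicial operators and the identifications of 4.2. We obtain a simplicial functor $r$ that is the identity on $\mathfrak CX$.

To see that $r$ preserves thinness, it suffices to treat a simplex $A_0\subseteq\dots\subseteq A_j$ of $\mathfrak C[d](a,b)$ with $a\le k<b$. Suppose that its branches are thin in $MX$. Put $a_i:=\max(A_i\cap[0,k])$, and let $v_1<v_2<\cdots$ be the elements of $A_j$ greater than $k$. The image of $A_\bullet$ has two kinds of branches.

- Its branches at vertices up to $y(v_1)$ are those of $S_{a_\bullet}\cup\{y(v_1)\}$. They are thin in $X$, because the branch of $A_\bullet$ at $v_1$ is $(S_{a_\bullet};y(v_1))$.
- Its branch at a vertex $y(v_s)>y(v_{s-1})$ is obtained from the branch of $A_\bullet$ at $v_s$ by replacing each path with its maximum. That list has at least two vertex entries, so the result is thin in $X$.

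Thus $r$ is enriched. Since $MX$ has no new thin edges, lemma 3.6 turns $\hat gr$ into the desired extension. On a list $(S_\bullet;m)$ in the image of $\theta$, the formula for $r$ reads $A\mapsto S_{\max(A\cap[0,k])}$. This is the formula that defines $\kappa$. ∎

### The equivalence

*Proof of theorem 4.1.* Let $X$ be an $(n+1)$-complicial set, and put $D:=(\mathfrak CX)^f$. Filling outer $2$-horns shows that each thin edge of $X$ has a left and a right inverse in $hD$. So lemma 3.6 gives a natural map $\eta:X\to\mathfrak ND$. It is essentially surjective, as $\mathfrak CX\to D$ is.

Fix vertices $x,y$ and put $K:=\hom_X(x,y)$. By lemma 4.3 there is a retraction $MX\to X$. Composing it with $\theta$ gives the middle map in
$$QK\xrightarrow{\ u\ }\mathfrak CX(x,y)\xrightarrow{\ \rho\ }K\xrightarrow{\ \eta\ }\hom_{\mathfrak ND}(\eta x,\eta y),$$
where $u$ is induced by the counit $\Sigma K\to X$.

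Two maps into a fibrant object that agree on the domain of an anodyne extension are homotopic relative to that domain. We use this twice, together with the Quillen adjunction of 1.3.

- The maps $M\Sigma K\to MX\to X$ and $M\Sigma K\to\Sigma K\to X$ agree on $\Sigma K$. By lemma 4.4, $\rho u$ is homotopic to $q$.
- The map $MX\to X\to\mathfrak ND$ agrees on $X$ with the extension of lemma 4.5. So $\eta\rho$ is homotopic to the composite of $\mathfrak CX(x,y)\to D(\eta x,\eta y)$ with $\kappa$.

Hence $\rho u$ and $\eta\rho$ are weak equivalences. By two-out-of-six, so are all three maps. Theorems 3.1 and 2.1 now show that $\eta:X\to\mathfrak ND$ is a weak equivalence.

The same two theorems show that $\mathfrak N$ preserves and reflects weak equivalences between locally fibrant categories. It follows that $X\mapsto(\mathfrak CX)^f$ preserves weak equivalences between fibrant objects.

For any locally fibrant $D$, the identity of $\mathfrak ND$ gives a natural zigzag $(\mathfrak C\mathfrak ND)^f\to D^f\leftarrow D$. The nerve of the first map, precomposed with $\eta$, is the nerve of the second. So both are weak equivalences, and the two functors induce inverse equivalences of localizations.

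These natural zigzags also show that $\mathfrak N$ induces an equivalence between the homotopy categories of bipointed objects. Through $\kappa$, it commutes with the derived hom functors. It therefore commutes with their left adjoints $[-,1]$ and $\Sigma$, which is the second assertion. ∎

## 5. Comparison with $\Theta_n$-spaces

**Theorem 5.1.** *For every $n\in\mathbb N\cup\{\omega\}$, the adjunction*
$$L_n:\mathrm{Psh}_\Delta(\Theta_n)\rightleftarrows\mathrm{tPsh}(\Delta)^n:R_n$$
*is a Quillen equivalence. In particular, $n$-complicial sets are a model of $(\infty,n)$-categories.*

Two formal lemmas are needed.

**Lemma 5.2.** *Let $G$ be a colimit preserving endofunctor of $(\infty,n)\text{-cat}$. If $G$ fixes, up to equivalence, the diagram of globes with their source and target maps, then $G$ is equivalent to the identity.*

*Proof.* Call a morphism of $\Theta_n$ *globular* if it comes from a map of the generating globular sets. By the Segal condition, each $a\in\Theta_n$ is the colimit of its globes, naturally for globular morphisms. So $G$ restricts to an endofunctor of the full subcategory $\Theta_n$, and we may assume that it fixes objects and globular morphisms.

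We show by induction on $k$ that $G$ fixes every $f:\mathbf D_k\to a$. Such a cell factors through a globular morphism whose domain has dimension at most $k$, so we may assume $\dim a\le k$. By induction, $Gf$ is parallel to $f$. But parallel $k$-cells of such an $a$ are equal. This is clear for $k=0$. It follows in general because the hom-categories of $a$ are empty or are products of globular sums of smaller dimension.

A morphism of $\Theta_n$ is determined by its values on globes. So $G$ is the identity on $\Theta_n$, and hence everywhere. ∎

For a complicial set $X$, let $\tau_nX$ consist of the simplices whose faces of dimension greater than $n$ are all thin. By the thinness rule, it is $n$-complicial. If all simplices of $K$ of dimension greater than $n$ are thin, then
$$\mathrm{Map}(K,X)=\mathrm{Map}(K,\tau_nX).\tag{$*$}$$

**Lemma 5.3.** *The functors $\tau_n$ induce an equivalence $\mathcal C_\omega\simeq\lim_n\mathcal C_n$.*

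*Proof.* We have $X=\bigcup_n\tau_nX$. By $(*)$, the space $\mathrm{Map}(X,Y)$ is the limit of the tower of Kan fibrations formed by the $\mathrm{Map}(\tau_nX,\tau_nY)$. This proves full faithfulness.

An object of the limit is a sequence of $n$-complicial sets $X_n$, with weak equivalences $X_n\to\tau_nX_{n+1}$. By successive factorizations, we may assume that the maps $X_n\to X_{n+1}$ are monomorphisms. Their union $X$ is complicial, since the lifting conditions involve finite objects. The map $X_n\to\tau_nX=\bigcup_{m\ge n}\tau_nX_m$ is a transfinite composite of acyclic cofibrations. This proves essential surjectivity. ∎

*Proof of theorem 5.1.* We first construct, for finite $n$, an equivalence $\Phi_n:\mathcal C_n\to(\infty,n)\text{-cat}$ that takes the globular diagram $(\Sigma^k[0])_{k\le n}$ to $(\mathbf D_k)_{k\le n}$.

The $0$-complicial sets are the maximally stratified Kan complexes, which gives $\Phi_0$. Given $\Phi_n$, theorems 4.1 and 1.6 provide an equivalence $\Phi_{n+1}$ with
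$$\Phi_{n+1}(\Sigma K)\simeq[\Phi_nK,1],$$
naturally as bipointed objects. On both sides, the next globular diagram consists of the suspension of the previous one and its two base points. This completes the induction.

By theorem 1.5, the derived functor of $L_n$ takes $(\mathbf D_k)$ to $(\Sigma^k[0])$. Lemma 5.2 then applies to its composite with $\Phi_n$. This proves the theorem for finite $n$.

For $n=\omega$, the adjunction is Quillen for the projective model structure. If $X$ is complicial, $(*)$ gives
$$(R_\omega X)|_{\Theta_n}=R_n(\tau_nX).$$
A presheaf on $\Theta=\bigcup_n\Theta_n$ satisfies the Segal and completeness conditions exactly when all its restrictions do. So $R_\omega X$ is local, and the adjunction is Quillen for the localized structure. For the same reason, $(\infty,\omega)\text{-cat}$ is the limit of the $(\infty,n)\text{-cat}$ under restriction. By lemma 5.3, the derived functor of $R_\omega$ is the limit of the equivalences induced by the $R_n$. It is therefore an equivalence. ∎

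We end with the compatibility with strict categories that is included in [Lou23, theorem 3.4.3.14]. A strict $\omega$-category is *gaunt* if its only invertible cells are identities. Let $\iota$ be the inclusion of gaunt $\omega$-categories into $(\infty,\omega)\text{-cat}$. Let $\pi_0$ and $c$ be the left adjoints of $\iota$ and of the restriction of $\mathrm N$ to gaunt $\omega$-categories.

We use three classical properties of the Street nerve. It is fully faithful, and $\mathrm NC$ is weakly complicial with unique horn fillers [Ver08a, theorems 249 and 266]. Moreover $\hom_{\mathrm NC}(x,y)\cong\mathrm N(C(x,y))$, because collapsing the last face of an oriental gives the suspension of the preceding oriental ([AM20, appendix B], [OR23, §§1–2]).

**Corollary 5.4.** *There are natural equivalences of derived functors*
$$R_\omega\mathrm N\simeq\iota,\qquad L_\omega\iota\simeq\mathrm N,\qquad cL_\omega\simeq\pi_0,\qquad\pi_0R_\omega\simeq c.$$

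*Proof.* If $C$ is gaunt, then $\mathrm NC$ is $(-1)$-saturated and the hom-categories of $C$ are gaunt. By proposition 2.2 and induction, $\mathrm NC$ is complicial.

By uniqueness of fillers, $\mathrm N$ sends every functor between gaunt $\omega$-categories to a fibration. It is thus right Quillen for the model structure whose weak equivalences are the isomorphisms. Consequently $\mathrm{Map}(\mathrm Na,\mathrm NC)$ is naturally equivalent to the set $\mathrm{Hom}(a,C)$. This is the first equivalence. The others follow from theorem 5.1 and passage to left adjoints. ∎
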